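\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,textwidth=16.5cm,textheight=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{The product of the eigenvalues of an arbitrary symmetric tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
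\subjclass[2020]{15A18, 15A69, 14M10, 32S30}

\begin{abstract}
Sodomaco expressed the product of the E-eigenvalues of a symmetric tensor $f$ through two discriminants, under the assumption that the hypersurface $[f]$ is transversal to the isotropic quadric. We remove this assumption. For every tensor with a non-zero E-characteristic polynomial we obtain a closed formula, with one explicit factor for each isotropic eigenvector. For every tensor with finitely many eigenvectors up to scaling, the product of the non-zero E-eigenvalues is given by three lowest Taylor coefficients of the same discriminants, a rational number read from a Newton polygon, and explicit local terms. Both results follow from a formula which holds for all non-zero symmetric tensors, whatever their singularities.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=\C^{n+1}$, $n\geq1$, be equipped with the quadratic form $q=x_1^2+\cdots+x_{n+1}^2$, and let $Q=\{q=0\}\subseteq\PP^n$ be the isotropic quadric. We regard a symmetric tensor $f\in\Sym^dV$ as a form of degree $d$ and write $X=[f]$ for its hypersurface. Throughout, $f\neq0$ and $d\geq3$. The following notion goes back to Lim and Qi \cite{Lim,Qi05}.

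\begin{dfn}
A point $[x]\in\PP^n$ is an \emph{eigenpoint} of $f$ if $\frac1d\nabla f(x)=\theta x$ for some $\theta\in\C$. It is \emph{isotropic} if it lies on $Q$. Otherwise we scale $x$ so that $q(x)=1$ and call $\theta=f(x)$ an \emph{E-eigenvalue}. The tensor $f$ is \emph{regular} if no singular point of $X$ lies on $Q$.
\end{dfn}

The non-isotropic eigenpoints are the pairs $\pm x$ of critical points of $f$ on the sphere $\{q=1\}$. The \emph{multiplicity} of an isolated one is its Milnor number. For odd $d$ the E-eigenvalue is defined up to sign, so we work with its square, which is the value of
\[
F\coloneqq f^2/q^d\colon\PP^n\setminus Q\longrightarrow\C .
\]
Eigenpoints which are not isolated are counted by integration with respect to the Euler characteristic, as in Parusi\'nski's generalized Milnor number \cite{Par}.

\begin{dfn}\label{def: product}
Let $M_x$ be the Milnor fiber of $F$ at $x$. For $c\in\C^*$ put
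\[
m_f(c)\coloneqq(-1)^n\int_{F^{-1}(c)}\bigl(1-\chi(M_x)\bigr)\,\dd\chi,\qquad\text{and let}\qquad \Pi(f)\coloneqq\prod_{c\neq0}c^{m_f(c)}.
\]
\end{dfn}

If there are finitely many eigenpoints with $F=c$, then $m_f(c)$ is the sum of their multiplicities. Thus $\Pi(f)$ is \emph{the square of the product of the non-zero E-eigenvalues}. An infinite family of eigenpoints receives a virtual multiplicity, which need not be positive.

A general tensor has $N\coloneqq((d-1)^{n+1}-1)/(d-2)$ eigenpoints \cite{CS}. Put $R(f)\coloneqq\Res(\frac1d\nabla f)$, and let $\Delta(f,h)$ be the discriminant of the intersection of $X$ with a quadric $\{h=0\}$. Sodomaco \cite{Sod} proved that
\begin{equation}\label{eq: Sodomaco}
\Pi(f)=\frac{R(f)^2}{\Delta(f,q)^{d-2}}\qquad\text{if }R(f)\Delta(f,q)\neq0.
\end{equation}
We scale $\Delta$ so that \eqref{eq: Sodomaco} holds as written, with $\Delta(f,q)$ equal up to sign to his $\widetilde Q$-discriminant. The formula builds on the work of Li, Qi and Zhang \cite{LQZ} on the \emph{E-characteristic polynomial} $\psi_f$, the resultant of the eigenvalue equations (see \cite[Definition 1.2]{Sod}). It was later carried over to partially symmetric binary tensors \cite{Sod2}, using the theory of Euclidean distance polynomials \cite{OS}.

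The product formulas of \cite{Sod,Sod2} assume that the tensor has the maximum number of eigenvalues or singular values. As soon as $f$ has an isotropic eigenpoint, the denominator of \eqref{eq: Sodomaco} vanishes. If $f$ is irregular, then the numerator vanishes too, and $\psi_f$ is identically zero. Our aim is to compute $\Pi(f)$ in all these cases. We need two invariants of a plane curve.

\begin{dfn}\label{def: gamma}
Let $D\in\C[t,s]$ be non-zero. To each edge of its Newton polygon attach the inner normal vector $(a,b)$ having the same length as the edge (a segment has two edges). With the convention $0^0=1$, put
\[
\gamma(D)\coloneqq\prod_{\text{edges}}\kappa(a,b)\in\mathbb{Q}^*,\qquad
\kappa(a,b)\coloneqq\frac{(db)^{db}}{(2a)^{2a}\,(db-2a)^{db-2a}}.
\]
We call $t$, $s$ and the irreducible factors of the binomials $t^2-cs^d$ \emph{trivial}. If $D$ has no trivial factor and $c\neq0$, put
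\[
e(D,c)\coloneqq I_0(D,t^2-cs^d)-I_0(D,t^2-c's^d),
\]
where $c'$ is general and $I_0$ is the intersection number at the origin.
\end{dfn}

Note that $\kappa(a,b)=1$ if $a=0$, $b=0$ or $2a=db$. Moreover $e(D,c)=0$ for all $c$, unless $(d,2)$ is the direction of an inner normal.

Suppose first that $f$ has finitely many eigenpoints. Among them are the singular points of $X$, and the singular points of $X\cap Q$, which are the isotropic eigenpoints. Let $r_p$ and $\mu_p$ be the Milnor numbers of $X$ and of $X\cap Q$ at $p$, with sums $r$ and $\mu$. For $n=1$ we set $\mu_p=1$ at each point of $X\cap Q$. Choose a linear form $\ell$ vanishing at none of these points, and represent them by vectors with $\ell(p)=1$. Denote by $R_*$, $\Delta_t$, $\Delta_s$ the lowest non-zero coefficients of
\[
R(f+t\ell^d),\qquad\Delta(f+t\ell^d,q),\qquad\Delta(f,q+s\ell^2),
\]
and put $\sigma\coloneqq\prod_{p\in\Sing X\setminus Q}q(p)^{d\,r_p}$. If $X$ is smooth, then $R_*=R(f)$ and $\sigma=1$.

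For arbitrary $f$, fix a form $g$ of degree $d$ with $R(g)\Delta(g,q)\neq0$. Choose general orthonormal coordinates in the order $x_{n+1},x_n,\ldots,x_1$, and let $f_k,g_k,q_k$ be the restrictions to $x_{k+2}=\cdots=x_{n+1}=0$. For $1\leq k\leq n$, let $R_k(t)$ and $D_k(t,s)$ be the lowest non-zero coefficients with respect to $\varepsilon$ of
\[
R(f_k+\varepsilon g_k-tx_{k+1}^d)\qquad\text{and}\qquad\Delta(f_k+\varepsilon g_k-tx_{k+1}^d,\;q_k-sx_{k+1}^2),
\]
where all trivial factors are removed from the second one. Set $P_0\coloneqq f(1,0,\ldots,0)^2$ and
\[
P_k\coloneqq\gamma(D_k)\prod_{c\neq0}c^{\,2\ord_{t=c}R_k\;+\;2\ord_{s=0}D_k(c,s)\;-\;d\ord_{t=0}D_k(t,c)}.
\]

\begin{thm*}
Let $f\in\Sym^dV$ be non-zero, with $d\geq3$.
\begin{itemize}
\item[$i)$] If $f$ is regular, then it has finitely many eigenpoints and $N-\mu$ E-eigenvalues, counted with multiplicity. These are the roots of $\psi_f$ (the pairs of opposite roots, for odd $d$). Writing $\frac1d\nabla f(p)=\theta_p\,p$ at the isotropic eigenpoints, we have
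\begin{equation}\label{eq: regular}
\Pi(f)=\frac{\sigma\,R_*^2}{\Bigl(\bigl(1-\frac d2\bigr)^{\mu}\Delta_t\Bigr)^{d-2}\prod_p\theta_p^{\,d\mu_p}}.
\end{equation}
\item[$ii)$] If $f$ has finitely many eigenpoints, let $\ell$ be general and $D\coloneqq\Delta(f-t\ell^d,q-s\ell^2)$. Then $f$ has $N-r-\mu-\sum_ce(D,c)$ non-zero E-eigenvalues, counted with multiplicity, and
\begin{equation}\label{eq: finite}
\Pi(f)=\gamma(D)\,\frac{\sigma\,(R_*\Delta_t)^2}{\Delta_s^{\,d}}\prod_{c\neq0}c^{-e(D,c)}.
\end{equation}
\item[$iii)$] With no assumption on $f$,
\begin{equation}\label{eq: general}
\Pi(f)=\prod_{k=0}^nP_k^{(-1)^{n-k}}\prod_{c\neq0}c^{-e_f(c)}.
\end{equation}
Here $e_f(c)$ is the value of $\sum_{k=1}^n(-1)^{n-k}e(D_k,c)$ in coordinates which are general also with respect to $c$. It is zero for all but finitely many $c$.
\end{itemize}
\end{thm*}

Part $i)$ covers all tensors with $\psi_f\not\equiv0$, and in particular all smooth hypersurfaces. For $r=\mu=0$ it is \eqref{eq: Sodomaco}. Part $ii)$ shows that the factor $\Delta^{2-d}$ in \eqref{eq: Sodomaco} should be read as $\Delta_t^2/\Delta_s^d$: one copy of the discriminant is deformed by moving the tensor, the other by moving the quadric. The integers $e_f(c)$ count critical values of $F$ at infinity, and an example in Section \ref{sec: examples} shows that they cannot be omitted.

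The proof compares the critical values of $F$ with those of $f/\ell^d$ and $q/\ell^2$. The idea that products of critical values are multiplicative in the function, up to numbers of the form $\prod m^m$, comes from the work of Varchenko \cite{Var} and of Loeser and Sabbah \cite{LS} on determinants of periods. We prove the version we need from Weil reciprocity. The curve $\{D_n=0\}$ is a global form of the Cerf diagram of singularity theory, and we identify it with an Euler discriminant in the sense of Esterov \cite{Est}. The use of polar curves to detect vanishing cycles at infinity follows Siersma and Tib\u ar \cite{ST}. Counts of critical points by Euler characteristics and Milnor numbers, like those in $i)$ and $ii)$, are familiar from the study of the Euclidean distance degree \cite{AH,MRW}. Our contribution is the three product formulas. We use \eqref{eq: Sodomaco} to derive $i)$ and $ii)$, but not in the proof of $iii)$.

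Section \ref{sec: preliminaries} collects facts on discriminants and constructible functions, and proves the reciprocity law. Section \ref{sec: curve} gives the topological meaning of $R_n$ and $D_n$. The Main Theorem is proved in Section \ref{sec: proof} and tested on examples in Section \ref{sec: examples}.

\section{Preliminaries}\label{sec: preliminaries}

The pairs $(f,h)$ of forms of degrees $d$ and $2$ for which $\{f=h=0\}$ is not smooth of codimension two form an irreducible hypersurface, whose equation is $\Delta$ (see \cite{Ben}). For $n=1$ it is the resultant of $f$ and $h$. A linear change of variables multiplies each of $\Delta$ and $R$ by a power of its determinant. Let $\Sigma$ be the scheme of triples $(f,h,x)$ defined in the affine charts of $\PP^n$ by $f=h=0$ and $\dd f\wedge\dd h=0$.

\begin{lmm}\label{lem: divisor}
Let $B$ be a smooth irreducible variety mapping to the space of pairs, and let $\Sigma_B$ be the pull-back of $\Sigma$. Assume that $\Delta|_B\not\equiv0$ and that $\Sigma_B\to B$ is finite. Then $\Sigma_B$ is Cohen--Macaulay of pure dimension $\dim B-1$, and $\dv(\Delta|_B)$ is the push-forward of the cycle $[\Sigma_B]$. The same holds for $R$ and the scheme defined by $f=\dd f=0$.
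\end{lmm}

\begin{proof}
The scheme $\Sigma$ is a bundle over $\PP^n$. Its fiber is the product of a vector space with the variety of $2\times n$ matrices of rank at most one. So $\Sigma$ is integral and Cohen--Macaulay of codimension $n+1$. It maps birationally onto $\{\Delta=0\}$. This is clear for $n=1$, and otherwise follows from the biduality theorem for the Veronese image of a smooth quadric. Hence $[\Sigma]$ pushes forward to $\dv\Delta$. The assumptions force $\Sigma_B$ to have the expected dimension. It is therefore Cohen--Macaulay, and $[\Sigma_B]$ is the pull-back of $[\Sigma]$. We conclude because pull-back commutes with proper push-forward \cite[Theorem 6.2 and Proposition 7.1]{Ful}. The proof for $R$ is the same, the incidence scheme being a vector bundle over $\PP^n$.
\end{proof}

The resulting lengths are given by the L\^e--Greuel formula \cite[Chapter 5]{Loo}. If $h_1$ and $(h_1,h_2)$ define complete intersections with at most isolated singularities at $p\in\C^n$, then
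\begin{equation}\label{eq: LG}
\dim\mathcal O_p/(h_1,\dd h_1\wedge\dd h_2)=\mu_p(h_1)+\mu_p(h_1,h_2),
\end{equation}
where the terms on the right are the Milnor numbers. For $n=1$ this holds with the convention $\mu_p(h_1,h_2)=1$.

We use the Euler characteristic with compact supports. The push-forward of a constructible function $\alpha$ under a morphism $\Phi$ is $\Phi_*\alpha(y)=\int_{\Phi^{-1}(y)}\alpha\,\dd\chi$. If $h$ is regular at $x$ and $B_\delta(x)$ is a small closed ball, the vanishing cycle function is
\[
\varphi_h\alpha(x)\coloneqq\alpha(x)-\int_{B_\delta(x)\cap\{h=h(x)+\eta\}}\alpha\,\dd\chi,\qquad0<|\eta|\ll\delta\ll1.
\]
We need three standard properties (see \cite[Chapter 4]{Dim} and \cite{Sch}).
\begin{itemize}
\item[(E1)] If $\Phi$ is proper, then $\varphi_h(\Phi_*\alpha)(y)=\int_{\Phi^{-1}(y)}\varphi_{h\circ\Phi}\alpha\,\dd\chi$.
\item[(E2)] At an isolated critical point of $h$ on a manifold of dimension $k$, the value of $\varphi_h\one$ is $(-1)^k$ times the Milnor number.
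\item[(E3)] Let $W$ be the complement of a normal crossing divisor $E$ in a manifold. If $h_1$ is regular at $x$ and $\dd h_1$ is non-zero in the fiber of $\Omega^1(\log E)$ at $x$, then $\varphi_{h_1}\one_W(x)=0$. If $h_2$ is also regular at $x$ and $\dd h_1,\dd h_2$ are independent in that fiber, then $\varphi_{h_1}\one_{W\cap\{h_2=h_2(x)\}}(x)=0$.
\end{itemize}
Property (E3) holds because the $h_i$ and the equations of the branches of $E$ are then part of a system of local coordinates.

Now let $\alpha$ be a constructible function on the torus $\T=(\C^*)^2$ with coordinates $t,s$. Its \emph{divisor} is $\sum n_CC$, where $C$ runs over the irreducible curves, and $n_C$ is the general value of $\alpha$ on $C$ minus its general value on $\T$. For a non-constant Laurent monomial $h$ and a general $c'$, define
\[
\nu_h(c)\coloneqq\int_{h=c'}\alpha\,\dd\chi-\int_{h=c}\alpha\,\dd\chi,\qquad\langle h,\alpha\rangle\coloneqq\prod_{c\neq0}c^{\nu_h(c)}.
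\]
We have $\kappa(ka,kb)=\kappa(a,b)^k$ for integers $k>0$. Hence $\gamma$ is multiplicative, and it equals $1$ on trivial factors. We write $\gamma(C)$ for its value on an equation of $C$.

\begin{lmm}\label{lem: reciprocity}
If $\alpha$ has divisor $\sum n_CC$, then
\[
\langle t^2s^{-d},\alpha\rangle=\langle t,\alpha\rangle^2\,\langle s,\alpha\rangle^{-d}\prod_C\gamma(C)^{n_C}.
\]
\end{lmm}

\begin{proof}
Both sides turn sums of constructible functions into products. For $\alpha=\one_\T$ all factors are $1$. For the indicator function of a point $y$ we have $\langle h,\alpha\rangle=h(y)^{-1}$, and the identity holds. It remains to treat the push-forward $\alpha$ of $\one_{\widetilde C}$, where $\widetilde C$ is the normalization of an irreducible curve $C\subseteq\T$.

Write $\widetilde C=\overline C\setminus S$, with $\overline C$ smooth and projective. Choose a rational one-form $\omega$ having a simple pole of residue $1$ at each point of $S$, and possibly other poles. The expression $\epsilon(h)\coloneqq\prod_{p\in\widetilde C}h(p)^{\ord_p\omega}$ is multiplicative in $h$. We claim that
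\begin{equation}\label{eq: Weil}
\langle h,\alpha\rangle=\epsilon(h)\prod_{p\in S}(\ord_ph)^{\ord_ph}.
\end{equation}
If $h$ is a constant $c$ on $C$, both sides equal $c^{-\chi(\widetilde C)}$. Otherwise put $\rho=(\dlog h)/\omega$. At a zero or pole $p$ of $h$ we have $\rho(p)=\ord_ph$, so $h$ and $\rho$ have disjoint divisors. Counting the points in the fibers of $h$ gives
\[
\nu_h(c)=\sum_{p\in\overline C,\ h(p)=c}\ord_p(\dlog h)+\#\{p\in S\mid h(p)=c\}.
\]
Hence $h(\dv\rho)=\langle h,\alpha\rangle/\epsilon(h)$, and \eqref{eq: Weil} is the Weil reciprocity law $h(\dv\rho)=\rho(\dv h)$.

Apply \eqref{eq: Weil} to $t$, $s$ and $t^2s^{-d}$. The vectors $(a_p,b_p)=(\ord_pt,\ord_ps)$ add up to zero, so
\[
\frac{\langle t^2s^{-d},\alpha\rangle\langle s,\alpha\rangle^d}{\langle t,\alpha\rangle^2}
=\prod_{p\in S}(2a_p-db_p)^{2a_p-db_p}\,b_p^{db_p}\,a_p^{-2a_p}=\prod_{p\in S}\kappa(a_p,b_p).
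\]
By the Newton--Puiseux theorem, each $(a_p,b_p)$ is an inner normal to an edge of the Newton polygon of $C$, and those belonging to one edge add up to the vector of Definition \ref{def: gamma}. So the last product is $\gamma(C)$.
\end{proof}

\section{The discriminant curve of a symmetric tensor}\label{sec: curve}

In this section $f\neq0$ is arbitrary and $f_\varepsilon\coloneqq f+\varepsilon g$. For small $\varepsilon\neq0$, the hypersurface $[f_\varepsilon]$ is smooth and transversal to $Q$. Let $\ell$ be a general linear form. Our generality conditions are invariant under scaling, so we may take $\ell=x_{n+1}$ in general orthonormal coordinates. Put $H=\{\ell=0\}$ and $f'=f|_H$, and identify $\PP^n\setminus H$ with $A=\{\ell=1\}$. Let
\[
U=\PP^n\setminus(X\cup Q),\qquad W=U\setminus H,\qquad\Phi=(t,s)=\Bigl(\frac f{\ell^d},\frac q{\ell^2}\Bigr)\colon W\to\T.
\]
Thus $F=t^2s^{-d}$. We will apply Lemma \ref{lem: reciprocity} to
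\[
\alpha\coloneqq(-1)^{n-1}\Phi_*\one_W,
\]
and the symbols $\nu_t,\nu_s,\nu_F$ refer to this function. The first step is to show that no critical points are lost on $H$ as $\varepsilon\to0$.

\begin{lmm}\label{lem: bounded}
Let $Z_\varepsilon\subseteq\PP^n$ be an algebraic family of locally closed subvarieties, smooth of pure dimension for general $\varepsilon\in\C$. Let $h_\varepsilon$ be an algebraic family of forms of degree $k>0$ with no zeros on $Z_\varepsilon$. For general $\ell$, the critical points of $h_\varepsilon/\ell^k$ on $Z_\varepsilon\cap A$ stay in a bounded subset of $A$ as $\varepsilon\to0$, $\varepsilon\neq0$. If the data depend on a further parameter $c$, the same is true for general $(c,\ell)$.
\end{lmm}

\begin{proof}
Being critical at a given point imposes $\dim Z_\varepsilon$ independent linear conditions on $\ell$. So there are finitely many critical points for general values of the parameters. Regard $c$, $\varepsilon$ and the coefficients $\ell_i$ of $\ell$ as indeterminates. The coordinates of a critical point $x$ with $\ell(x)=1$ are then Puiseux series in $\varepsilon$ over an algebraic closure of $\C(c,\ell_1,\ldots,\ell_{n+1})$.

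The derivation $\partial_i=\partial/\partial\ell_i$ acts on these series coefficientwise, so it does not lower the order in $\varepsilon$. The equations of $Z_\varepsilon$ do not involve $\ell$, hence $\partial_ix$ is tangent to the cone over $Z_\varepsilon$. Since $x$ is critical, the non-zero series $v=h_\varepsilon(x)/\ell(x)^k$ satisfies
\[
\partial_iv=-k\,v\,x_i.
\]
Therefore $x_i$ has non-negative order. It follows that the $i$-th coordinates of all critical points satisfy a monic equation whose coefficients are rational in $(c,\ell,\varepsilon)$, with no pole along $\varepsilon=0$. For general $(c,\ell)$ these coefficients stay bounded as $\varepsilon\to0$, and the equation remains valid for all but finitely many $\varepsilon$.
\end{proof}

Next we compactify $\Phi$. Before choosing $\ell$, take a proper birational morphism $Y_0\to\PP^n$ which is an isomorphism over $U$, such that $Y_0$ is smooth, $E=Y_0\setminus U$ is a simple normal crossing divisor, and $F$ extends to a morphism $Y_0\to\PP^1$. By Bertini's theorem, the pull-back $H_0$ of $H$ is smooth and $E+H_0$ has simple normal crossings. Locally $t$ and $s$ are units times Laurent monomials in the equations of $E+H_0$. So by successively blowing up strata we reach a smooth $Y\supseteq W$ on which $\Phi$ extends to a morphism $Y\to\PP^1\times\PP^1$. The logarithmic cotangent bundle of $(Y,Y\setminus W)$ is the pull-back of that of $(Y_0,E+H_0)$. We record two properties.
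\begin{itemize}
\item[(Y1)] A point of $Y\setminus W$ which does not lie over $H$ is mapped into $\{ts=0\}\subseteq\C^2$.
\item[(Y2)] At the points over $H$, the logarithmic forms $\dlog t$ and $\dlog s$ do not vanish. For all but finitely many $c$, the forms $\dd F$ and $\dlog s$ are independent at the points over $H$ where $F=c$.
\end{itemize}
The first is clear, and the second can be checked on $Y_0$. There $\dlog t$ and $\dlog s$ have residues $-d$ and $-2$ along $H_0$. A general fiber of $F$ is transversal to all strata, so along it $\dd F$ is non-zero as a logarithmic form and has zero residues.

\begin{prop}\label{prop: divisor}
The divisor of $\alpha$ coincides with the divisor of $D_n$ on $\T$, up to curves defined by trivial factors.
\end{prop}

\begin{proof}
Let $C\subseteq\T$ be an irreducible curve on which $t^2s^{-d}$ is not constant, and let $y$ be a general point of $C$. The value $c$ of $t^2s^{-d}$ at $y$ is general. The curve $L=\{t^2=cs^d\}\subseteq\T$ meets $C$ transversally at $y$, and $s$ is a local coordinate on $L$. Moreover $Z=W\cap F^{-1}(c)$ is empty or smooth of dimension $n-1$.

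The coefficient of $C$ in the divisor of $\alpha$ is $\varphi_s(\alpha\one_L)(y)$, and $\alpha\one_L=(-1)^{n-1}\Phi_*\one_Z$. We compute it on $Y$ by (E1). By (Y1), (Y2) and (E3), the points of $Y\setminus W$ over $y$ contribute nothing, and critical points of $s|_Z$ do not accumulate at them. So the critical points of $s|_Z$ over $y$ form a compact subvariety of $A$, that is, a finite set. By (E2), the coefficient is the sum $m$ of their Milnor numbers.

The coefficient of $C$ in $\dv D_n$ is the order of $D_n|_L$ at $y$. By Hurwitz's theorem, this is the number of zeros on $L$ of $\Delta(f_\varepsilon-t\ell^d,q-s\ell^2)$ which tend to $y$ as $\varepsilon\to0$. A singular point of $\{f_\varepsilon-t\ell^d=q-s\ell^2=0\}$ on $H$ would be a singular point of $[f_\varepsilon]\cap Q$. So for small $\varepsilon\neq0$ the singular locus avoids $H$, and is therefore finite. By Lemma \ref{lem: divisor}, we are counting the critical points of $s$ on
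\[
Z_\varepsilon\cap A,\qquad Z_\varepsilon=\{f_\varepsilon^2=cq^d\}\setminus Q,
\]
at which $(f_\varepsilon,q)$ tends to $y$, each with its Milnor number. By Lemma \ref{lem: bounded} they stay bounded, so they converge to critical points of $s|_Z$ over $y$. By conservation of the Milnor number, there are exactly $m$ of them.
\end{proof}

\begin{prop}\label{prop: axes}
For every $c\neq0$, the polynomials $D_n(c,s)$ and $D_n(t,c)$ are non-zero, and
\[
\nu_t(c)=\ord_{t=c}R_n+\ord_{s=0}D_n(c,s),\qquad\nu_s(c)=\delta_{c,1}+\ord_{t=0}D_n(t,c).
\]
\end{prop}

\begin{proof}
A point $[x]\notin X\cup H$ is critical for $t$ exactly when $\ell$ is proportional to the differential of the form $f$ at $x$. By a dimension count, for general $\ell$ there are finitely many such points and none lies on $Q$. For small $\varepsilon\neq0$, the hypersurfaces $[f_\varepsilon-t\ell^d]$ have no singular point on $H$. So we can argue as in the previous proof, with Hurwitz's theorem, Lemma \ref{lem: divisor}, and Lemma \ref{lem: bounded} for $h_\varepsilon=f_\varepsilon$ on $\PP^n\setminus[f_\varepsilon]$. We find that $\ord_{t=c}R_n$ is the sum of the Milnor numbers of the critical points of $t|_W$ with value $c$.

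Extend $\alpha$ by zero to $\PP^1\times\PP^1$. By (E1),
\[
\nu_t(c)=-\int_{\{c\}\times\PP^1}\varphi_t\alpha\,\dd\chi.
\]
Let $y\neq(c,0)$ be a point of this line. By (E1)--(E3), (Y1) and (Y2), the number $-\varphi_t\alpha(y)$ is the sum of the Milnor numbers of the critical points of $t|_W$ over $y$. Together these points contribute $\ord_{t=c}R_n$. In particular $\varphi_t\alpha$ vanishes at a general point of the line. By Proposition \ref{prop: divisor}, $t-c$ does not divide $D_n$.

At the remaining point, $-\varphi_t\alpha(c,0)$ is the integral of $\alpha$ over the punctured disc $\{t=c+\eta,\ 0<|s|\leq\delta\}$. This disc has Euler characteristic zero and avoids the trivial curves in the divisor of $\alpha$. By Proposition \ref{prop: divisor}, the integral is the number of zeros of $D_n$ on it, namely $\ord_{s=0}D_n(c,s)$.

The same argument applies to $s$. Its only critical point on $A$ is $(0,\ldots,0,1)$. This point is non-degenerate, has value $1$, and lies in $W$ because the coordinates are general.
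\end{proof}

It remains to compare $\nu_F$ with the multiplicities of the E-eigenvalues. For $c\neq0$ and general $c'$, put
\[
\overline m_f(c)\coloneqq(-1)^n\bigl(\chi(F^{-1}(c))-\chi(F^{-1}(c'))\bigr),\qquad m_f^\infty(c)\coloneqq\overline m_f(c)-m_f(c),
\]
the fibers being taken in $U$. These integers do not depend on coordinates and vanish for all but finitely many $c$. They also make sense for $n=0$, where $m_f^\infty=0$. Since $\one_W=\one_U-\one_{U\cap H}$, we have
\begin{equation}\label{eq: additivity}
\nu_F(c)=\overline m_f(c)+\overline m_{f'}(c),\qquad(-1)^n\int_{U\cap F^{-1}(c)}\varphi_F\one_W\,\dd\chi=m_f(c)+m_{f'}(c).
\end{equation}

\begin{prop}\label{prop: infinity}
Let $c\neq0$, and let $\ell$ be general also with respect to $c$. Then
\[
m_f^\infty(c)+m_{f'}^\infty(c)=e(D_n,c).
\]
If $X\cap Q$ has finitely many singular points, one general $\ell$ serves for all $c$.
\end{prop}

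\begin{proof}
Let $G\subseteq\PP^n\times\PP^1$ and $\widehat G\subseteq\PP^n\times\PP^1\times\PP^1$ be the closures of the graphs of $F$ and of $(F,s)$. They are isomorphic over $A$. A point of $G\setminus U$ with $F=c$ lies over $X\cap Q$. We claim that $\varphi_F\one_W$ vanishes at the following points over $H\cap X\cap Q$: those of $G$ with $F=c$, and those of $\widehat G$ with $(F,s)=(c,0)$.

In proving this we may replace $W$ by $W'=W\setminus F^{-1}(c)$, and assume that $W'$ is not empty. Take a resolution $Y_c\to G$ which is an isomorphism over $U\setminus F^{-1}(c)$, such that the complement $E_c$ of this open set is a simple normal crossing divisor. For general $\ell$, the pull-back of $H$ is transversal to all strata of $E_c$. At a point over $H$ with $F=c$ we can therefore choose analytic coordinates $(z,w)$, with $z=(z_1,\ldots,z_{n-1})$, in which $E_c$ is a union of hyperplanes $z_i=0$ and
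\[
H=\{w=0\},\qquad F-c=z^{\mathbf a},\qquad s=z^{\mathbf b}w^{-2}.
\]
The circle action $w\mapsto\zeta w$, $|\zeta|=1$, preserves $F$, fixes the point, and is free on $W'$. It lifts to the closure of the graph of $s$, where it fixes the points with $w=s=0$. The Milnor fibers in $W'$ at all these points thus carry a free circle action, and have Euler characteristic zero. The claim follows by (E1).

If $X\cap Q$ has finitely many singular points, no resolution is needed. Indeed $X$, $Q$ and a general $H$ then cross normally along their common intersection. In suitable local coordinates $F=z_1^2/z_2^d$ and $s=z_2/w^2$, and the same circle action proves the claim for every $c$.

By (E1) for $F\colon G\to\PP^1$ and by \eqref{eq: additivity}, the number $m_f^\infty(c)+m_{f'}^\infty(c)$ is $(-1)^n$ times the integral of $\varphi_F\one_W$ over $\{F=c\}\subseteq G\setminus U$. By the claim, we may integrate over $\{(F,s)=(c,0)\}\subseteq\widehat G$ instead. Applying (E1) to $(F,s)\colon\widehat G\to\PP^1\times\PP^1$, we get
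\[
m_f^\infty(c)+m_{f'}^\infty(c)=\int_{\{t^2=(c+\eta)s^d,\ 0<|s|\leq\delta\}}\alpha\,\dd\chi,\qquad0<|\eta|\ll\delta\ll1.
\]
The domain consists of one or two punctured discs. By Proposition \ref{prop: divisor}, the integral is the number of zeros of $D_n$ on it. By conservation of intersection numbers, this is $I_0(D_n,t^2-cs^d)-I_0(D_n,t^2-(c+\eta)s^d)=e(D_n,c)$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec: proof}

We begin with the general formula and then specialize it. Put
\[
\overline\Pi(f)\coloneqq\prod_{c\neq0}c^{\overline m_f(c)}=\Pi(f)\prod_{c\neq0}c^{m_f^\infty(c)}.
\]

\begin{proof}[Proof of part $iii)$]
By \eqref{eq: additivity}, $\langle t^2s^{-d},\alpha\rangle=\overline\Pi(f)\overline\Pi(f')$. Lemma \ref{lem: reciprocity} and Propositions \ref{prop: divisor} and \ref{prop: axes} give
\begin{equation}\label{eq: recursion}
\overline\Pi(f)\,\overline\Pi(f')=P_n.
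\end{equation}
By Bertini's theorem each $[g_k]$ is smooth and transversal to $\{q_k=0\}$. So in the same way $\overline\Pi(f_k)\overline\Pi(f_{k-1})=P_k$ for $1\leq k\leq n$. Since $\overline\Pi(f_0)=P_0$, we obtain $\overline\Pi(f)=\prod_kP_k^{(-1)^{n-k}}$. Likewise, Proposition \ref{prop: infinity} and $m_{f_0}^\infty=0$ give $m_f^\infty(c)=e_f(c)$ for each $c\neq0$. This proves \eqref{eq: general}.
\end{proof}

\begin{proof}[Proof of part $ii)$]
We take $\ell=x_{n+1}$; other choices are discussed in Remark \ref{rmk: ell}. By Bertini's theorem, $[f']$ is smooth and transversal to the quadric defined by $q'=q|_H$. For $n=1$ this just means that $f'\neq0$. Hence $D_k(0,0)\neq0$ for $k<n$, and Proposition \ref{prop: infinity} gives
\begin{equation}\label{eq: infinity finite}
\overline\Pi(f')=\Pi(f'),\qquad m_f^\infty(c)=e(D_n,c)\quad\text{for all }c\neq0.
\end{equation}

We first find the highest terms of $D$. Let $M=\operatorname{diag}(1,\ldots,1,\rho)$. For some integer $j$,
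\[
\Delta(f\circ M-t\ell^d,\;q\circ M-s\ell^2)=\rho^jD(t\rho^{-d},s\rho^{-2}).
\]
As $\rho\to0$, the left-hand side tends to $\Delta(f'-t\ell^d,q'-s\ell^2)$. The Jacobian criterion shows that $\Delta(f'+\ell^d,q')$, $\Delta(f',q'+\ell^2)$ and $R(f'+\ell^d)$ are non-zero. So the limit is the part of $D$ of highest weight, for the weights $(d,2)$, and it contains a pure power of $t$ and a pure power of $s$. The first two of these three numbers are the leading coefficients of $\Delta(f+t\ell^d,q)$ and $\Delta(f,q+s\ell^2)$. By the same argument, the third is the leading coefficient of $R(f+t\ell^d)$. In particular $R_n(t)=R(f-t\ell^d)$, and neither $t$ nor $s$ divides $D$.

No singular point of $X\cap Q$ lies on $H$. Hence the intersections $\{f-t\ell^d=q-s\ell^2=0\}$ have no singular point on $H$, and their singular loci are finite. By Lemma \ref{lem: divisor},
\begin{equation}\label{eq: polar curve}
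\dv D=(t,s)_*[\Gamma],\qquad\Gamma\coloneqq\{\dd t\wedge\dd s=0\}\subseteq A.
\end{equation}
If a factor of $t^2-cs^d$ with $c\neq0$ divided $D$, then on some component of $\Gamma$ the function $F$ would be constant and $s$ would not. Since $\dd F$ is a multiple of $\dd s$ at a general point of that component, it would vanish there. This would give infinitely many eigenpoints. Hence $D$ has no trivial factor, and $D_n=D$.

Now let $c\neq0$. Recall that no critical point of $t$ with value $c$ lies on $Q$, and that the critical point of $s$ does not lie on $X$. Apply Lemma \ref{lem: divisor} and \eqref{eq: LG} to the horizontal and vertical lines through $(c,0)$ and through $(0,c)$. The Milnor numbers of the complete intersections occur on both sides, and we get
\[
\ord_{s=0}D(c,s)=\ord_{t=c}D(t,0),\qquad
\ord_{t=0}D(t,c)=\ord_{s=c}D(0,s)-\sum_{p\in\Sing X,\ q(p)=c}r_p.
\]
The product of the non-zero roots of a polynomial $h(u)$ is the ratio of the lowest non-zero coefficient of $h(-u)$ to its leading coefficient. Substituting in \eqref{eq: recursion}, we obtain
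\[
\overline\Pi(f)=\Theta(f')\,\gamma(D)\,\frac{\sigma(R_*\Delta_t)^2}{\Delta_s^d},\qquad
\Theta(f')\coloneqq\frac{\Delta(f',q'+\ell^2)^d}{\Pi(f')\,R(f'+\ell^d)^2\,\Delta(f'+\ell^d,q')^2}.
\]

By \eqref{eq: Sodomaco} in one variable fewer (trivially, if $n=1$), $\Theta$ is a regular function on the set of forms $f'$ that are smooth and transversal to the quadric. We evaluate it by taking $f$ general. Then $\overline\Pi(f)=\Pi(f)$, $\sigma=1$, $R_*=R(f)$ and $\Delta_t=\Delta_s=\Delta(f,q)$. The Newton polygon of $D$ is a triangle with inner normal directions $(1,0)$, $(0,1)$, $(-d,-2)$, so $\gamma(D)=1$. Comparison with \eqref{eq: Sodomaco} gives $\Theta(f')=1$. The forms $f'$ obtained in this way are dense, so $\Theta\equiv1$. Together with \eqref{eq: infinity finite}, this proves \eqref{eq: finite}.

Finally we count the eigenvalues. By Lemma \ref{lem: divisor}, $R_*$ and $\Delta_t$ are the coefficients of $t^r$ and $t^\mu$. Let $\deg R$ and $\deg\Delta$ be the degrees in $f$. Replacing $f$ by $uf$ multiplies $R_*$, $\Delta_t$, $\Delta_s$ by $u^{\deg R-r}$, $u^{\deg\Delta-\mu}$, $u^{\deg\Delta}$, and does not change $\sigma$ or $\gamma(D)$. Therefore
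\[
2\sum_{c\neq0}\overline m_f(c)=2\deg R-(d-2)\deg\Delta-2r-2\mu=2(N-r-\mu),
\]
where the last step compares degrees in \eqref{eq: Sodomaco}. Now subtract $m_f^\infty(c)=e(D,c)$.
\end{proof}

\begin{rmk}\label{rmk: ell}
Let $\ell$ be any linear form vanishing at no singular point of $X$ or of $X\cap Q$. The three polynomials defining $R_*$, $\Delta_t$, $\Delta_s$ are non-zero, because their roots are, up to sign, critical values of $t$ on $A$, of $t$ on $Q\cap A$, and of $s$ on $X\cap A$. By Lemma \ref{lem: divisor} and \eqref{eq: LG}, their orders at zero are $r$, $\mu$ and $\mu+\sum_{p\in Q}r_p$. Hence $\sigma(R_*\Delta_t)^2/\Delta_s^d$ is a regular function of $\ell$, homogeneous of degree
\[
-2d\sum_{p\notin Q}r_p+2d(r+\mu)-2d\Bigl(\mu+\sum_{p\in Q}r_p\Bigr)=0.
\]
Scaling $\ell$ does not change $\gamma(D)$ or $e(D,c)$, and $\gamma(D)$ is constant for general $\ell$. By the proof above, $\sigma(R_*\Delta_t)^2/\Delta_s^d$ is therefore independent of $\ell$. Only $\gamma(D)$ and $e(D,c)$ require a general choice.
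\end{rmk}

\begin{proof}[Proof of part $i)$]
Suppose that there is an irreducible curve $C$ of eigenpoints. The equation $\frac1d\nabla f(x)=\theta x$ defines a section $\theta$ of $\mathcal O_C(d-2)$. If $C\subseteq Q$, then $\theta$ vanishes somewhere on $C$, since $d>2$. Otherwise $F=\theta^2/q^{d-2}$ is constant on $C\setminus Q$, so $\theta$ vanishes on $C\cap Q$. Both cases contradict regularity. Thus part $ii)$ applies, and we first take $\ell$ general.

The points of the curve $\Gamma$ in \eqref{eq: polar curve} over the origin are the isotropic eigenpoints. At such a point $p$ we have $\dd s\neq0$ and $\dd t=\frac d2\theta_p\,\dd s$, where $\theta_p\neq0$ by regularity. Along $\Gamma$ the covector $\dd t$ remains a multiple of $\dd s$. Hence $t/s$ tends to $\frac d2\theta_p$ on every branch of $\Gamma$ at $p$. Moreover $\Gamma$ is Cohen--Macaulay and $\dim\mathcal O_{\Gamma,p}/(s)=\mu_p$. By \eqref{eq: polar curve}, the lowest homogeneous part of $D$ is a constant times
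\[
\prod_p\Bigl(t-\tfrac d2\theta_p\,s\Bigr)^{\mu_p}.
\]
Besides the three kinds of edges on which $\kappa=1$, the Newton polygon therefore has at most one edge, with normal $(\mu,\mu)$. Consequently
\[
e(D,c)=0,\qquad\gamma(D)=\Bigl(\frac{d^d}{4(d-2)^{d-2}}\Bigr)^\mu,\qquad\Delta_s=\Delta_t\prod_p\Bigl(-\tfrac d2\theta_p\Bigr)^{\mu_p}.
\]
Substitution in \eqref{eq: finite} gives \eqref{eq: regular}. By continuity it holds for every $\ell$ as in Remark \ref{rmk: ell}. There are $N-r-\mu$ non-zero E-eigenvalues, and zero has multiplicity $r$, so the total is $N-\mu$.

It remains to compare with $\psi_f$. For regular $f$, the roots of $\psi_f$ are the E-eigenvalues as a set \cite[Theorem 4]{Qi07}, so $\psi_f\not\equiv0$. For a general tensor the roots are simple and correspond to the $N$ simple eigenpoints, in opposite pairs if $d$ is odd \cite{CS,LQZ}. Let $f^{(j)}\to f$ be general tensors, and let $\frac1d\nabla f^{(j)}(y_j)=\lambda_jy_j$ with $q(y_j)=1$ and $\lambda_j$ bounded. Then $y_j$ is bounded for the Hermitian norm $|\cdot|$. Otherwise a subsequence of $y_j/|y_j|$ would converge to an isotropic vector $y\neq0$ with
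\[
\tfrac1d\nabla f(y)=\lim\lambda_j|y_j|^{2-d}\,y=0,
\]
against regularity. By Hurwitz's theorem and conservation of the Milnor number, the multiplicities of the roots of $\psi_f$ are those of the E-eigenvalues.
\end{proof}

\section{Examples with degenerate symmetric tensors}\label{sec: examples}

In the following examples the E-eigenvalues can be found directly, while \eqref{eq: Sodomaco} does not apply. We use Remark \ref{rmk: ell} to choose a convenient $\ell$.

\subsection{Two irregular binary forms}
For $n=1$ the normalization is $\Delta(f,q)=f(1,\sqrt{-1})f(1,-\sqrt{-1})$. Consider the quintic $f=ax_1q^2$ with $a\neq0$. On the circle it equals $ax_1$, so $\Pi(f)=a^2$. With $\ell=x_1$ we find
\[
\Delta(f+t\ell^5,q+s\ell^2)=(t+as^2)^2,\qquad R(f+t\ell^5)=\frac{4^4}{5^5}\,a^5(a+t)\,t^2.
\]
Thus $\Delta_t=1$, $\Delta_s=a^2$, $R_*=4^4a^6/5^5$ and $\sigma=1$. For general $\ell$, the functions $t$ and $s$ vanish to orders $2$ and $1$ at both isotropic points. So $e(D,c)=0$ and $\gamma(D)=\kappa(2,1)^2=(5^5/4^4)^2$. Formula \eqref{eq: finite} returns $a^2$.

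Next put $z=x_1+\sqrt{-1}\,x_2$ and $w=x_1-\sqrt{-1}\,x_2$, so that $q=zw$. Let $f=z^2(a_0w^2+a_1zw+a_2z^2)$ with general coefficients. On the circle $f=a_0+a_1z^2+a_2z^4$ with $z\neq0$, so the only E-eigenvalue is $\lambda=a_0-a_1^2/(4a_2)$. With $\ell=w$ we get
\[
R_*=2^8a_0^3a_2\lambda,\qquad\Delta_t=2^8a_2,\qquad\Delta_s=2^8a_0a_2,\qquad\frac{(R_*\Delta_t)^2}{\Delta_s^4}=a_0^2\lambda^2.
\]
Here $\sigma=\gamma(D)=1$. Near $z=0$ we have $F=(a_0+a_1z/w+\cdots)^2$, whence $e(D,a_0^2)=1$. The last factor of \eqref{eq: finite} removes $a_0^2$ and leaves $\lambda^2$.

\subsection{A Fermat cubic tangent to the isotropic conic}
Let $f=a_1x_1^3+a_2x_2^3+a_3x_3^3$, and put $a=a_1a_2a_3\neq0$ and $b=\prod_{i<j}(a_i^2+a_j^2)$. On this family $R(f)=a^4$ and $\Delta(f,q)=a^2b\sum_ia_i^{-2}$, by \cite[Lemma 4.1]{Sod}. Assume that $\sum_ia_i^{-2}=0$. Then $p=(a_1^{-1},a_2^{-1},a_3^{-1})$ is the only isotropic eigenpoint, with $\theta_p=1$. For $\ell=a_1x_1$, adding $t\ell^3$ replaces $a_1$ by $a_1+ta_1^3$. So $\mu=1$ and $\Delta_t=-2a^2b$, and \eqref{eq: regular} gives
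\[
\Pi(f)=\frac{a^8}{(-\frac12)(-2a^2b)}=\frac{a^6}{b}.
\]
This is the squared product of the six E-eigenvalues $a_i$ and $a_ia_j/(a_i^2+a_j^2)^{1/2}$.

\subsection{Tensors of rank one}
Let $f=(a_1x_1+\cdots+a_{n+1}x_{n+1})^d$ be a power of a non-isotropic linear form, written in general coordinates, and put $b_k=a_1^2+\cdots+a_{k+1}^2$. A whole hyperplane consists of eigenpoints, so for $n\geq2$ only part $iii)$ applies. By the proofs of Propositions \ref{prop: divisor} and \ref{prop: axes}, $R_k$ has no non-zero root, and $\{D_k=0\}$ is the image of the critical line $u\mapsto(ua_1,\ldots,ua_k,1)$:
\[
t=(b_{k-1}u+a_{k+1})^d,\qquad s=b_{k-1}u^2+1.
\]
This curve avoids the origin, and $\gamma(D_k)=1$. The two values of $t$ at $s=0$ have product $b_k^d$. At $t=0$ we have $s=b_k/b_{k-1}$, and $s$ is a local coordinate there. Hence $P_k=b_k^{2d}(b_k/b_{k-1})^{-d}=(b_kb_{k-1})^d$, while $P_0=b_0^d$. The product \eqref{eq: general} telescopes to $b_n^d$, the square of the only non-zero E-eigenvalue.

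\end{document}
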